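# The Dau–Milenkovic–Puleo clique cover conjecture holds for $n\ge Ct$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dau, Milenkovic and Puleo conjectured that the Turán graph $T_{n,t}$ uniquely maximizes, among $n$-vertex graphs, the number of cliques needed to cover all $t$-cliques. This was known for $t\le4$, and for fixed $t$ and sufficiently large $n$. We prove it, including uniqueness, for all $t$ and all $n\ge Ct$, where $C$ is an absolute constant. We also prove the conjectured bound up to an absolute constant factor for all $n$ and $t$.

## 1. Introduction

Let $\mathrm{CC}_t(G)$ be the least number of cliques of $G$ such that every $t$-clique lies in one of them. The Turán graph satisfies
$$\mathrm{CC}_t(T_{n,t})=p(n,t):=\prod_{i=0}^{t-1}\left\lfloor\frac{n+i}{t}\right\rfloor .$$
Dau, Milenkovic and Puleo [4] conjectured that $\mathrm{CC}_t(G)\le p(n,t)$ for every graph on $n\ge t$ vertices, with equality only for $T_{n,t}$. The following was known.

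- The conjecture holds for $t=2$ (Erdős, Goodman and Pósa [6]), $t=3$ [4] and $t=4$ (Chen, He and Xie [3]).
- Balogh, He, Krueger, Nguyen and Wigal [1] proved its fractional relaxation, and the bound $(1+o(1))p(n,t)$ for fixed $t$ and $n\to\infty$.
- Zhang [11] proved it for $n\ge n_0(t)$. This threshold comes from the regularity and removal lemmas, applied with parameters depending on $t$.

Our results are uniform in $t$.

**Theorem 1.** There is an absolute constant $C$ such that, for every $t\ge1$ and $n\ge Ct$, every $n$-vertex graph $G$ satisfies $\mathrm{CC}_t(G)\le p(n,t)$. Equality holds only for $G\cong T_{n,t}$.

**Theorem 2.** There is an absolute constant $C'$ such that $\mathrm{CC}_t(G)\le C'p(n,t)$ for all $n\ge t\ge1$ and every $n$-vertex graph $G$.

For $n\le3t$, the conjectured inequality follows from a standard count of maximal cliques (Section 8). We do not prove the exact inequality for $3t<n<Ct$, and we do not compute $C$.

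To see why growing $t$ needs a new method, consider the complete $(t+j)$-partite graph with parts of size $k$. The conjecture requires a cover by at most $e^jk^t$ cliques, however large $t$ is. Each maximal clique contains $\binom{t+j}{t}$ copies of $K_t$. Thus nibble theorems for bounded edge size do not apply, and standard random rounding loses a factor tending to infinity with $t$.

We work in the complement graph. Its large cliques are sampled by hyperplanes over a finite field, with a loss independent of $t$. The remaining vertices are treated by the random greedy independent set process. If they are numerous, this process gains more than random rounding loses. If they are few, a nibble theorem applies with parameters independent of $t$.

Several ingredients have earlier sources. The branching arguments and the function $B$ below come from work on maximal independent sets [2, 5, 9, 10]. Finite geometries are a classical source of covering designs [7]. Section 7 uses Zykov symmetrization [12], which was applied to this problem in [1].

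## 2. Notation and two reductions

For a graph $F$, let $f_t(F)$ be the least number of independent sets such that every independent $t$-set lies in one of them. Thus $\mathrm{CC}_t(G)=f_t(\overline G)$. We have $f_0=1$, and we put $f_t=0$ for $t<0$. Closed neighbourhoods are denoted by $N[\cdot]$, and $d(v)=|N[v]|$ is the **closed** degree.

Fix an integer $k\ge1$ and put
$$\rho=1+\frac1k,\qquad \kappa=k\rho^{-k},\qquad B(n,t)=\kappa^t\rho^n,\qquad r(m)=\frac{m}{\kappa\rho^m}.$$
Then $e^{1/(2k)}\le\rho<e^{1/k}$ and $\kappa>k/e$. Since $r(k)=1$ and $r(m+1)/r(m)=(1+1/m)/\rho$, every integer $m\ge0$ satisfies
$$r(m)\le1,\quad\text{with equality only for }m\in\{k,k+1\}.\tag{1}$$
For $0\le s\le1$ we also have
$$r((1-s)k)\le(1-s)e^s\le e^{-s^2/2}.\tag{2}$$

If $n=tk+j$ with $0\le j\le t$, then $B(n,t)=k^{t-j}(k+1)^j=p(n,t)$. Taking $k=\lfloor n/t\rfloor$, Theorems 1 and 2 follow from the next theorem. Throughout, "$k$ is large" means that $k$ exceeds an absolute constant.

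**Theorem 3.** Let $F$ have $n$ vertices and let $t\ge0$.

(a) If $k$ is large, then $f_t(F)\le B(n,t)$. Equality holds only if $F$ is a disjoint union of $t$ cliques, each of size $k$ or $k+1$.

(b) For every $k$ we have $f_t(F)\le C_kB(n,t)$, where $C_k$ depends only on $k$ and $C_1=C_2=1$.

The first reduction is vertex deletion:
$$f_t(F)\le f_t(F-v)+f_{t-1}(F-N[v]),\qquad \rho^{-1}+\kappa^{-1}\rho^{-k-1}=1.\tag{3}$$

For the second, let $x,y$ be nonadjacent. Put $\Delta=N(x)\triangle N(y)$ and $F_0=F-N[x]-N[y]$. For $z\in\Delta$, let $z^*$ be the one of $x,y$ not adjacent to $z$, and put $F_z=F-N[z]-N[z^*]$. An independent set meeting $\{x,y\}$ either lies in $V(F_0)\cup\{x,y\}$ or contains some pair $\{z,z^*\}$. Adding $\{x,y\}$ to the sets covering $F_0$, and $\{z,z^*\}$ to those covering $F_z$, gives
$$f_t(F)\le f_t(F-x-y)+f_{t-1}(F_0)+f_{t-2}(F_0)+\sum_{z\in\Delta}f_{t-2}(F_z).\tag{4}$$
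The graphs $F_0$ and $F_z$ contain no common neighbour of $x$ and $y$. For large $k$,
$$\rho^{-2}+\rho^{-0.9k}\big(\kappa^{-1}+(0.2k+1)\kappa^{-2}\big)<1.\tag{5}$$
Indeed, the left side is $1-(2-e^{0.1}(1+0.2e)+o(1))/k$, and $e^{0.1}(1+0.2e)<1.71$.

Call a graph **reduced** if all closed degrees are at most $k$ and any two nonadjacent vertices have fewer than $0.9k$ common neighbours. Induced subgraphs of reduced graphs are reduced. Call a clique **big** if it has at least $0.99k$ vertices.

**Lemma 4.** In a reduced graph, the maximal big cliques are pairwise disjoint. A vertex outside such a clique has fewer than $0.9k$ neighbours in it.

*Proof.* A vertex outside a maximal clique has a non-neighbour in it, which gives the second statement. Two big cliques containing $v$ both lie in $N[v]$, so they share at least $0.98k$ vertices. If they are distinct and maximal, this contradicts the second statement. ∎

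## 3. The random greedy process

In Sections 3 and 4, $M$ is an $n$-vertex graph with all closed degrees at most $k$.

Repeatedly choose a uniformly random remaining vertex and delete its closed neighbourhood, until nothing remains. The chosen vertices form an independent set $J$. For $v\in J$, let $m_v$ be the number of vertices deleted when $v$ is chosen. Put $m_v=0$ for $v\notin J$. Then $m_v\le k$ and $\sum_vm_v=n$. Write
$$m_T=\prod_{v\in T}m_v,\qquad P_a=\max_{|T|=a}m_T,$$
with $P_a=0$ for $a>n$. For an $a$-set $T\subseteq J$,
$$m_T=B(n,a)\prod_{v\in T}r(m_v)\prod_{v\in J\setminus T}\rho^{-m_v}.\tag{6}$$

**Lemma 5.** Every independent set $T$ satisfies $1\le\mathbb E\,m_T\le|T|!$.

*Proof.* Use induction on $|T|$, the empty set being trivial. Consider the first choice made in $N[T]$, and condition on the history before it. All of $T$ is still present, and the choice is uniform on the surviving part $A$ of $N[T]$.

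If the chosen vertex is outside $T$, then $m_T=0$. If it is $v\in T$, then $m_v=|N[v]\cap A|$ and the process continues on a graph containing $T-v$. The result follows from
$$1\le\sum_{v\in T}\frac{|N[v]\cap A|}{|A|}\le|T|.\qquad∎$$

Consequently, the weights
$$\mu(I)=\mathbb E[P_a\mathbf 1_{J=I}]\tag{7}$$
form a fractional cover: $\sum_{I\supseteq T}\mu(I)\ge1$ for each independent $a$-set $T$. Their total is $\mathbb EP_a\le B(n,a)$. We next show that there is a gain when $M$ is far from a union of $k$-cliques.

Let $0<\varepsilon\le1/200$. Call a vertex $x$ **$\varepsilon$-rough** if every $A\subseteq N[x]$ with $|A|\ge(1-\varepsilon)k$ contains at least $\varepsilon k$ vertices $u$ with $|N[u]\cap A|\le(1-\varepsilon)k$. Roughness persists in induced subgraphs.

**Lemma 6.** A vertex $x$ is $\varepsilon$-rough in either of the following cases:

(i) $M$ is reduced and $x$ lies in no clique of size at least $(1-2\varepsilon)k$;

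(ii) $\varepsilon<1/k$ and $x$ lies in no $k$-clique.

*Proof.* Let $A$ be as in the definition, so $|A|\le k$.

(i) Consider the vertices $u\in A$ with $|N[u]\cap A|>(1-\varepsilon)k$. The closed neighbourhoods of any two share more than $0.9k$ vertices, so the two are adjacent. Together with $x$ these vertices form a clique. Hence there are fewer than $(1-2\varepsilon)k$ of them, and $A$ has at least $\varepsilon k$ other vertices.

(ii) Here $A=N[x]$ has $k$ vertices and is not a clique. Some $u\in A$ has $|N[u]\cap A|\le k-1$, which suffices. ∎

**Lemma 7.** Put $\delta=\varepsilon^2/16$. Call a step **short** if it deletes at most $(1-\delta)k$ vertices, and let $kY$ be the total number of vertices deleted in short steps. If $M$ has at least $\nu k$ vertices that are $\varepsilon$-rough, then
$$\mathbb E\,e^{-Y}\le e^{-\delta\nu/21}.$$

*Proof.* Degrees and neighbourhoods in this proof refer to the current graph. Call $v$ short if $d(v)\le(1-\delta)k$. Put $y_v=d(v)/k$ if $v$ is short, and $y_v=0$ otherwise. Let $S$ be the set of originally rough vertices that survive, and put
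$$\Pi=k^{-2}\sum_{x\in S}\big((1+\delta)k-d(x)\big).$$
Initially $\Pi\ge\delta\nu$, and finally $\Pi=0$. Choosing $v$ increases the running value of $Y$ by $y_v$ and changes $\Pi$ by $\beta_v-\alpha_v$, where
$$\alpha_v=k^{-2}\sum_{x\in S\cap N[v]}\big((1+\delta)k-d(x)\big)\le2,\qquad
\beta_v=k^{-2}\sum_{x\in S\setminus N[v]}|N[x]\cap N[v]|\le1.$$
Double counting gives $\sum_v\alpha_v=\sum_{x\in S}\alpha'_x$ and $\sum_v\beta_v=\sum_{x\in S}\beta'_x$. Here $\alpha'_x=d(x)((1+\delta)k-d(x))/k^2$, and $k^2\beta'_x$ is the number of edges leaving $N[x]$.

If $x\in S$ is short, then $\alpha'_x\le2y_x$. Otherwise $\alpha'_x\le2\delta$, and $N[x]$ contains at least $\varepsilon k$ vertices $u$ with $|N[u]\cap N[x]|\le(1-\varepsilon)k$. There are then two possibilities.

- At least half of these vertices are not short. Each of those has at least $\varepsilon k/2$ neighbours outside $N[x]$, so $\beta'_x\ge\varepsilon^2/4\ge2\alpha'_x$.
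- The set $N[x]$ contains at least $\varepsilon k/2$ short vertices. There are at most $(2/\varepsilon)\sum_vy_v$ such $x$, so their values $\alpha'_x$ total at most $\sum_vy_v$.

Writing $h_v=\beta_v+6y_v\le7$, we obtain $\sum_v\alpha_v\le\frac12\sum_vh_v$. Since $e^s\le1+s+s^2$ for $|s|\le1$, and $(\alpha_v-h_v)^2\le7(\alpha_v+h_v)$,
$$\sum_v\big(e^{(\alpha_v-h_v)/21}-1\big)\le\frac1{21}\sum_v\Big(\frac43\alpha_v-\frac23h_v\Big)\le0.$$
Thus $\exp(-(\Pi+6Y)/21)$ is a supermartingale. At the end of the process, $\mathbb Ee^{-Y}\le\mathbb Ee^{-6Y/21}\le e^{-\delta\nu/21}$. ∎

## 4. Graphs without cliques of size close to $k$

**Lemma 8.** There is $D=D(\varepsilon)$, independent of $k$, with the following property. If $n\ge Dk$ and all vertices of $M$ are $\varepsilon$-rough, then $f_a(M)\le B(n,a)/4$ for every $a\ge0$.

*Proof.* Write $B=B(n,a)$ and $\nu=n/k\ge1$. We may assume that there is an independent $a$-set, so $\tau:=\mathbb EP_a\ge1$.

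Each factor in the two products in (6) is at most $1$. By (2), a factor belonging to a short step is at most $e^{-\delta^2m_v/(2k)}$. Hence $P_a\le Be^{-\delta^2Y/2}$. Lemma 7 and Jensen's inequality give $\tau\le Be^{-\delta^3\nu/42}$.

Draw $\lceil3\nu\tau\rceil$ sets independently from the distribution $\mu/\tau$ in (7). Each independent $a$-set is missed with probability at most $e^{-3\nu}$. The number of such sets is at most
$$n^a/a!\le\kappa^ae^{n/\kappa}\le\kappa^ae^{3\nu}.$$
Covering the missed sets individually gives
$$f_a(M)\le4\nu\tau+\kappa^a\le B\big(4\nu e^{-\delta^3\nu/42}+e^{-\nu/2}\big).$$
This is at most $B/4$ when $\nu$ is large in terms of $\varepsilon$. ∎

For bounded $n/k$ we use the following theorem. Given nonnegative weights on the edges of a hypergraph, the weight of a vertex, or of a pair of distinct vertices, is the total weight of the edges containing it.

**Theorem (Kahn [8, Theorem 1.2]).** For every $R$ and $\xi>0$ there is $\zeta>0$ with the following property. Suppose that all edges have size at most $R$, all vertex weights are at most $1$, and all pair weights are less than $\zeta$. Then there is a matching of size at least $1-\xi$ times the total edge weight.

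**Corollary 9.** For every $R$ and $\xi>0$ there is $\zeta>0$ with the following property. Suppose that a hypergraph has $N$ vertices, edges of size at most $R$, total edge weight $\tau$, all vertex weights at least $1$, and all pair weights less than $\zeta$. Then its vertices can be covered by $\tau+R\xi N+O_{R,\xi}(1)$ edges.

*Proof.* Take $\zeta$ from Kahn's theorem for $R+1$, and fix an integer $b>1/\zeta$. By moving weight from edges to subsets of them, make every vertex weight exactly $1$. For $1\le i\le R$, let $w_i$ be the total weight on edges of size $i$. Then $\sum iw_i=N$ and $\sum w_i\le\tau$.

For each $i$, add $\lceil w_i\rceil+b$ new vertices. Split the weight of each edge of size $i$ equally among its extensions by one of these vertices. Kahn's theorem applies. It gives a matching with $n_i\le w_i+b+1$ edges of original size $i$, where $\sum n_i\ge(1-\xi)\sum w_i$. The number of uncovered original vertices is
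$$\sum_ii(w_i-n_i)\le R\sum_i(w_i+b+1-n_i)\le R\xi N+R^2(b+1).$$
Cover each of them by one further edge. ∎

**Lemma 10.** Fix $D,\eta>0$. If $k$ is sufficiently large in terms of $D,\eta$, and $n\le Dk$, then $f_a(M)\le\mathbb EP_a+\eta\kappa^a$ for every $a\ge0$.

*Proof.* We have $f_a(M)\le\kappa^a(eD)^a/a!$, which settles all sufficiently large $a$. The case $a=0$ is trivial. So it suffices to treat a fixed $a\ge1$.

Fix a small $\theta>0$. Form $J'$ by keeping each $v\in J$ independently with probability $p_v=\min(1,m_v/(\theta k))$. Put $P'=P_a+a\theta k^a$. For an $a$-set $T\subseteq J$ we have $\prod_{v\in T}\max(m_v,\theta k)\le P'$, and hence $P'\prod_{v\in T}p_v\ge m_T$.

Give each independent set $I$ with $|I|\le a+D/\theta^2$ the weight
$$(1-\theta)^{-1}\,\mathbb E[P'\mathbf 1_{J'=I}].$$
Conditional on the greedy run and on $T\subseteq J'$, the expectation of $|J'\setminus T|$ is at most $D/\theta$. By Markov's inequality, the size restriction fails with conditional probability at most $\theta$. Lemma 5 therefore shows that these weights fractionally cover the independent $a$-sets. Their total is at most $\mathbb EP_a+O(a\theta)k^a$.

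Regard $I$ as the hyperedge $\binom Ia$ on the set of independent $a$-sets. There are at most $(Dk)^a$ vertices, and the edge sizes are bounded independently of $k$. For an independent $(a+1)$-set $U$, Lemma 5 gives
$$\mathbb P(U\subseteq J')\le(a+1)!\,(\theta k)^{-a-1}.$$
Since $P'=O(k^a)$, all pair weights are $O_{a,\theta}(1/k)$. Apply Corollary 9, choosing first $\theta$, then $\xi$, and then $k$. The total error is at most $\eta(k/e)^a\le\eta\kappa^a$. ∎

The application will require a joint bound for all set sizes. For $q>0$ and an integer $t$, put
$$\Sigma_t(M)=\sum_{a\ge t}q^{t-a}f_a(M).$$

**Proposition 11.** Put $\sigma=10^{-4}$. There are absolute constants $\gamma\in(0,1/2]$ and $\varepsilon\in(0,1/200]$ such that the following holds for large $k$. Let $(1-3\varepsilon)k\le q\le k$. Let $M$ be reduced, with no clique of size at least $(1-2\varepsilon)k$. Then for every integer $t$:

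(i) $\Sigma_t(M)\le(1+\sigma\gamma)B(n,t)$;

(ii) $\Sigma_t(M)\le(1-\gamma)B(n,t)$ if at least $\sigma k$ vertices of $M$ lie in no big clique.

*Proof.* For large $k$ we have $q\ge2\kappa$, so $\sum_{a\ge t}q^{t-a}\kappa^a\le2\kappa^t$. If $t<0$, then $\Sigma_t=q^t\Sigma_0\le\kappa^t\Sigma_0$. We may thus assume $t\ge0$.

List the numbers $m_v$ as $m_1\ge m_2\ge\cdots$, padded with zeros. Put
$$z=k^{-1}\sum_{i>t}m_i,\qquad X=\big(1-(1-e^{-z/2})^2\big)\prod_{i\le t}r(m_i)\le1.$$

*Choice of $\gamma$.* Under the hypothesis of (ii), at least $\sigma k$ vertices are $(1/200)$-rough by Lemma 6. With this roughness parameter, Lemma 7 gives $\mathbb E(1-e^{-Y})\ge2c$ for an absolute $c>0$. Hence $\mathbb P(Y\ge c)\ge c$.

When $Y\ge c$, either one of $m_1,\dots,m_t$ comes from a short step, or $z\ge c$. In both cases $X$ is bounded away from $1$, using (2) in the first. So under the hypothesis of (ii) we have $\mathbb EX\le1-2\gamma$ for an absolute $\gamma\in(0,1/2]$. This choice does not involve $\varepsilon$.

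*Choice of $\varepsilon$.* For $i\ge1$, the AM–GM inequality gives $P_{t+i}\le P_t(zk/i)^i$. Also $i^i\ge2^{i-1}i!$. Together with (6), this yields
$$\sum_{a\ge t}q^{t-a}P_a\le P_t\big(2e^{zk/(2q)}-1\big)
=B(n,t)\,\rho^{-zk}\big(2e^{zk/(2q)}-1\big)\prod_{i\le t}r(m_i).$$
As $k\to\infty$ and $q/k\to1$, the function $\rho^{-zk}(2e^{zk/(2q)}-1)$ tends to $1-(1-e^{-z/2})^2$, uniformly for $z\ge0$. We can therefore fix $\varepsilon$ so that, for large $k$,
$$\sum_{a\ge t}q^{t-a}P_a\le(X+\sigma\gamma/2)B(n,t).$$

*Conclusion.* All vertices of $M$ are $\varepsilon$-rough by Lemma 6. If $n\ge D(\varepsilon)k$, Lemma 8 gives $\Sigma_t(M)\le B(n,t)/2$. Otherwise Lemma 10, with $\eta=\sigma\gamma/4$, gives $\Sigma_t(M)\le(\mathbb EX+\sigma\gamma)B(n,t)$. Both assertions follow. ∎

## 5. Sampling cliques with hyperplanes

Let $q$ be a prime power, and let $Q_1,\dots,Q_\ell$ be disjoint cliques of $F$, each with at least $q+1$ vertices. We allow $\ell=0$. A **transversal** consists of one vertex from each $Q_j$.

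Fix $s\ge0$. A **point** is a one-dimensional subspace of $\mathbb F_q^{s+1}$. There are fewer than $\frac q{q-1}q^s$ points. Independently for each $j$, make two independent uniform choices:

- a linear map $\varphi_j:\mathbb F_q^{s+1}\to\mathbb F_q^2$;
- a surjection $\pi_j$ from $Q_j$ onto the $q+1$ one-dimensional subspaces of $\mathbb F_q^2$.

Call $v\in Q_j$ **active** at a point $u$ if $\varphi_j(u)\subseteq\pi_j(v)$. At every point, each $Q_j$ has an active vertex. Choose one of them uniformly as the **leader** of $Q_j$ at that point. We use two properties.

**(H1)** Any $s$ vertices of $\bigcup Q_j$ are simultaneously active at some point. Indeed, each imposes one homogeneous linear equation in $s+1$ variables.

**(H2)** At a fixed point, each vertex is active with probability $1/q$. By symmetry, the leader of $Q_j$ is uniform on $Q_j$. Different cliques behave independently.

For example, let $F$ be a disjoint union of $t+j$ copies of $K_k$, with $k>q$. Take $s=t$, and use all transversals that are active at some point. This gives
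$$f_t(F)\le\frac q{q-1}\left(\frac kq\right)^jk^t,$$
which removes the difficulty described in the introduction.

For general $F$, put $L=V(F)\setminus\bigcup Q_j$. Set $b_v=|Q_j|$ for $v\in Q_j$, and $b_v=1$ for $v\in L$.

Let $Z$ be a transversal, $M$ an induced subgraph of $F[Z\cup L]$, and $t$ any integer. A **labelled cover** is a family of pairs $(I,a)$, where $I$ is independent in $M$ and $a\ge0$ is an integer, with the following property. Every independent set $T$ of $M$ with $|T|\ge t$ lies in some $I$ with label $a=|T\cap L|$. The cost of $(I,a)$ is
$$q^{\,t-a-|I\cap Z|}\prod_{v\in I}b_v.$$
Let $c_t(M)$ be the minimum total cost of a labelled cover. If $V(M)\subseteq L$, then $c_t(M)=\Sigma_t(M)$.

**Lemma 12.** For $t\ge0$ and a uniformly random transversal $Z$,
$$f_t(F)\le\frac q{q-1}\,\mathbb E\,c_t(F[Z\cup L]).$$

*Proof.* Fix an optimal labelled cover for each $Z$. For each $a\in\{0,\dots,t\}$, run the construction with $s=t-a$. Consider every point, every $Z$, and every pair $(I,a)$ in the cover for $Z$. Select $I$ if, at that point, all vertices of $Z\cap I$ are active and all vertices of $Z\setminus I$ are leaders. By (H2), this has probability
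$$q^{-|I\cap Z|}\prod_{v\in I}b_v\Big/\prod_j|Q_j|.$$
Summing shows that the expected number of selected sets is at most the claimed bound.

Let $T$ be an independent $t$-set of $F$, and put $a=|T\cap L|$. By (H1), all of $T\setminus L$ is active at some point of the construction for $a$. Complete $T\setminus L$ to a transversal $Z$ using the leaders at that point. The cover for $Z$ contains a pair $(I,a)$ with $T\subseteq I$, and this $I$ is selected. ∎

The function $c_t$ satisfies three recurrences, with neighbourhoods taken in $M$. First,
$$c_t(M)\le c_t(M-v)+b_vc_{t-1}(M-N[v]).\tag{8}$$
To see this, add $v$ to the sets covering $M-N[v]$, and increase their labels by one if $v\in L$. In passing from $t-1$ to $t$, each cost is multiplied by $b_v$.

Second, if $v\in Z$ and $N[v]$ is a clique, then
$$c_t(M)\le\sum_{x\in N[v]}b_xc_{t-1}(M-N[x]).\tag{9}$$
This holds because an independent set missing $N[v]$ can be extended by $v$ without changing its intersection with $L$.

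Third, (4) holds with $c$ in place of $f$ whenever $\{x,y\}\cup\Delta\subseteq L$. Use the same sets as before, increasing labels by one in the term with index $t-1$ and by two in the terms with index $t-2$. The costs do not change.

## 6. Many vertices outside the big cliques

**Proposition 13.** Let $k$ be large, and let $F$ be a reduced $n$-vertex graph in which more than $0.1k$ vertices lie in no big clique. Then $f_t(F)<B(n,t)$ for all $t\ge0$.

*Proof.* Take $\sigma,\gamma,\varepsilon$ from Proposition 11. By the prime number theorem, there is a prime $q$ with
$$(1-3\varepsilon)k\le q\le(1-2\varepsilon)k-1.$$
Let $Q_1,\dots,Q_\ell$ be the maximal cliques of size at least $(1-2\varepsilon)k$. They are big, hence disjoint by Lemma 4. We use the notation of Section 5. The graph $F[L]$ has no clique of size at least $(1-2\varepsilon)k$.

Fix a set $S\subseteq L$ of $\lfloor0.1k\rfloor$ vertices lying in no big clique. For a transversal $Z$, let $S_Z$ consist of the vertices of $S$ with no neighbour in $Z$. Define weights on $Z\cup L$ by
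$$w(v)=1-\gamma\quad(v\in S_Z),\qquad w(v)=b_v\quad(v\notin S_Z).$$
The weight of a set or subgraph is the sum of its vertex weights.

**Claim.** For every induced subgraph $M$ of $F[Z\cup L]$ and every integer $t$,
$$c_t(M)\le e^{2\sigma\gamma}\kappa^t\rho^{w(M)}.$$

We use induction on $|V(M)|$. Suppose first that $V(M)\subseteq L$, so $c_t(M)=\Sigma_t(M)$. If $M$ has fewer than $\sigma k$ vertices in $S_Z$, apply Proposition 11(i) and $\rho^{\gamma\sigma k}\le e^{\sigma\gamma}$. Otherwise apply Proposition 11(ii) and $(1-\gamma)\rho^{0.1\gamma k}\le1$.

Now let $v\in Z\cap V(M)$. No neighbour of $v$ lies in $S_Z$. Use the first applicable case below. Each bounds $c_t(M)$ by the claimed bound times a factor of at most $1$.

1. **The vertex $v$ has a neighbour $v'\in Z$.** By (8), the factor is at most $\rho^{-b_v}+r(b_v)\rho^{-b_{v'}}\le2\rho^{-0.99k}<1$.

2. **Some neighbour $x$ of $v$ has $w(N[x])\ge k+1$.** Here $w(x)=b_x=1$. Apply (8) at $x$ and use the identity in (3).

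3. **Two neighbours $x,y$ of $v$ are nonadjacent.** Since case 2 fails, both $N(x)-v$ and $N(y)-v$ have weight at most $k-b_v\le0.01k$. All weights are at least $1/2$, so each of these sets consists of at most $0.02k$ vertices, all in $L$. Apply (4) for $c$. The first subgraph there has weight $w(M)-2$. The others omit $v$, whose weight exceeds $0.9k$. The factor is less than $1$ by (5).

4. **The set $N[v]$ is a clique.** Its weight $b=\sum_{x\in N[v]}b_x$ is an integer. By (9) and (1), the factor is at most $r(b)\le1$.

This proves the claim. Since $w(Z\cup L)=n-\gamma|S_Z|$, Lemma 12 gives
$$f_t(F)\le\frac q{q-1}\,e^{2\sigma\gamma}B(n,t)\,\mathbb E\rho^{-\gamma|S_Z|}.\tag{10}$$

Fix $x\in S$ and put $p_j=|N_F(x)\cap Q_j|/|Q_j|$. Lemma 4 gives $p_j\le10/11$, and the degree bound gives $\sum p_j\le1/0.99$. Since $1-p\ge e^{-3p}$ on $[0,10/11]$,
$$\mathbb P(x\in S_Z)=\prod_j(1-p_j)\ge e^{-3/0.99}>\frac1{21}.$$
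Thus $\mathbb E|S_Z|\ge k/250$. We also have $\rho^{-\gamma|S_Z|}\le e^{-\gamma|S_Z|/(2k)}\le1-\gamma|S_Z|/(4k)$. So the expectation in (10) is at most $1-\gamma/1000$. Therefore
$$\frac{f_t(F)}{B(n,t)}\le\frac q{q-1}\exp\Big(\frac{\gamma}{5000}-\frac{\gamma}{1000}\Big)<1$$
for large $k$. ∎

## 7. Few vertices outside the big cliques

**Proposition 14.** Let $k$ be large. Suppose that the $n$ vertices of $F$ are partitioned into big cliques $Q_1,\dots,Q_\ell$ and a set $W$ with $|W|\le0.1k$. Then $f_t(F)\le B(n,t)$ for all $t\ge0$. The inequality is strict if $F$ has an independent set of size $t+1$.

*Proof.* Choose a prime $q\in[0.4k,0.5k]$. Then $q-1>\kappa$, since $\kappa/k\to1/e$.

**The cover.** Run the hyperplane construction with $s=t$. For each $x\in W$, also choose an independent uniformly random linear functional on $\mathbb F_q^{t+1}$, and declare $x$ active where it vanishes. Property (H1) now holds for all vertices of $F$. Call the cliques $Q_j$ and the single vertices of $W$ **blocks**, and let $A_u$ be the set of vertices active at $u$.

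For an independent set $I$, put
$$g(I)=(1-1/q)^{|W\setminus N[I]|}\prod_j\frac{|Q_j\cap N[I]|}{|Q_j|}.$$
The set $I$ is maximal independent in $F[A_u]$ exactly when $I\subseteq A_u\subseteq N[I]$. The first inclusion has probability $q^{-|I|}$ and depends only on the blocks meeting $I$, all of which lie in $N[I]$. Conditional on the random choices for those blocks, the second inclusion has probability at most $g(I)$. Indeed, all other leaders must lie in $N[I]$, and all vertices of $W\setminus N[I]$ must be inactive.

For each independent $t$-set $T$, choose a point $u_T$ at which it is active, using only the choices for the blocks meeting $T$. Select:

- every set of size greater than $t$ that is maximal independent in some $F[A_u]$;
- every independent $t$-set $T$ that is maximal in $F[A_{u_T}]$.

These sets cover all independent $t$-sets. Taking expectations,
$$f_t(F)\le\sum_{|I|=t}g(I)+\frac q{q-1}\sum_{|I|>t}q^{t-|I|}g(I)\le\kappa^t\sum_I\kappa^{-|I|}g(I),\tag{11}$$
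where the sums run over independent sets. The second inequality uses $\frac q{q-1}q^{-j}<\kappa^{-j}$ for $j\ge1$. It is strict if $F$ has an independent set of size greater than $t$, because $g=1$ on maximal independent sets. It remains to bound the last sum by $\rho^n$.

**Symmetrization.** Consider graphs $H$ with positive integer vertex masses $b_v$. Call a mass **heavy** if it is at least $0.99k$, and require the other masses to total at most $0.1k$. Put $h(b)=0$ for heavy $b$ and $h(b)=(1-1/q)^b$ otherwise. Define
$$\Phi(H)=\sum_{I\text{ independent}}\ \prod_{v\in I}\frac{b_v}{\kappa}\prod_{v\notin N[I]}h(b_v).$$
For a uniformly random transversal $Z$, give its vertex in $Q_j$ mass $|Q_j|$, and give each vertex of $W$ mass $1$. Comparing the terms for each $I$ gives
$$\sum_I\kappa^{-|I|}g(I)=\mathbb E\,\Phi(F[Z\cup W]).$$
So it suffices to prove $\Phi(H)\le\rho^n$ whenever the total mass is $n$.

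Let $xy$ be an edge of $H$, with masses $a$ and $b$ at $x$ and $y$. Obtain $H_x$ by deleting $y$ and giving $x$ mass $a+b$, and define $H_y$ symmetrically. Both satisfy the requirement on masses. We claim that
$$\Phi(H)\le\frac a{a+b}\Phi(H_x)+\frac b{a+b}\Phi(H_y).\tag{12}$$
Terms with $I$ containing $x$ or $y$ agree on the two sides. So do the other terms in which $N[I]$ contains both or neither of $x,y$, since $h(a)h(b)=h(a+b)$. By symmetry, the remaining terms require only
$$h(b)\le\frac a{a+b}+\frac b{a+b}h(a+b).$$
This is trivial if $b$ is heavy. If neither mass is heavy, it follows from convexity of $m\mapsto(1-1/q)^m$. If only $a$ is heavy, then $a\ge q$ and $h(b)\le(1+b/q)^{-1}\le a/(a+b)$. This proves (12).

By induction on the number of vertices, we may now assume that $H$ is edgeless. Then $\Phi(H)=\prod_v(b_v/\kappa+h(b_v))$. A heavy mass $b$ contributes at most $\rho^b$, by (1). For any other mass we have $b/q\le1/4$, so
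$$\frac b\kappa+h(b)\le\frac{eb}k+1-\frac{7b}{8q}\le1+\Big(e-\frac74\Big)\frac bk\le\rho^b.$$
Thus $\Phi(H)\le\rho^n$. ∎

## 8. Proof of Theorem 3

**Part (a).** Use induction on $n$. The cases $n=0$ and $t=0$ are immediate.

Suppose that $d(v)\ge k+1$ for some $v$. Then (3) gives the bound. If equality holds, then $d(v)=k+1$, and $F-v$ and $F-N[v]$ are disjoint unions of $t$ and $t-1$ cliques respectively, of sizes $k$ or $k+1$. Hence $N(v)$ contains a whole component of $F-v$. As $|N(v)|=k$, it equals that component, and $F$ has the required form.

Now suppose that all closed degrees are at most $k$. If two nonadjacent vertices have at least $0.9k$ common neighbours, then $|\Delta|\le0.2k$ in (4), and (5) gives strict inequality.

We may therefore assume that $F$ is reduced. If more than $0.1k$ vertices lie in no big clique, Proposition 13 gives strict inequality. Otherwise Lemma 4 and Proposition 14 give the bound.

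Suppose that equality holds in this last case. Then $F$ has no independent $(t+1)$-set, so every run of the greedy process has $|J|\le t$. By Lemma 5 and (6),
$$B(n,t)=f_t(F)\le\sum_{|T|=t}\mathbb E\,m_T=\mathbb EP_t\le B(n,t).$$
By (1), every run must have $t$ steps, each deleting exactly $k$ vertices. If $xyz$ were an induced path, a run starting with $x$ and then $z$ would have $m_z<k$. So $F$ is a disjoint union of cliques, necessarily $t$ copies of $K_k$.

**Part (b), for $k\le2$.** Here $\kappa\le1$. We show that $F$ has at most $B(n,t)$ maximal independent sets of size at least $t$, for every integer $t$. This holds for $n=0$. Otherwise let $v$ have minimum closed degree $d$. Every maximal independent set contains some $x\in N[v]$, and the rest of it is maximal independent in $F-N[x]$. Induction bounds the count by $d\,B(n-d,t-1)=r(d)B(n,t)\le B(n,t)$.

**Part (b), for $k\ge3$.** By (3) and induction, we may assume that all closed degrees are at most $k$. Every $k$-clique is then a component. Let these components be $Q_1,\dots,Q_\ell$, and let $M$ be the rest of $F$, with $n'=n-\ell k$ vertices.

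By Lemma 6(ii), all vertices of $M$ are $\varepsilon$-rough for $\varepsilon=1/(200k)$. Hence there is a constant $C'_k$ with $f_a(M)\le C'_kB(n',a)$ for all $a$. This follows from Lemma 8 if $n'\ge D(\varepsilon)k$. Otherwise there are only finitely many pairs $(M,a)$ with $f_a(M)>0$.

Let $q$ be the largest power of $2$ below $k$. Then $q\ge k/2$ and $\kappa\le27k/64$, so $\kappa/q\le27/32$. Apply Lemma 12, and then (9) at each of the $\ell$ transversal vertices, which are isolated. Since $k=\kappa\rho^k$,
$$f_t(F)\le2k^\ell\,\Sigma_{t-\ell}(M)\le2C'_kk^\ell B(n',t-\ell)\sum_{i\ge0}\Big(\frac{27}{32}\Big)^i\le13C'_kB(n,t).$$

This proves Theorem 3, and with it Theorems 1 and 2. ∎
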